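\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Wk}{\mathcal W}
\newcommand{\ex}{\mathsf e}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{{\sf T}}

\begin{document}

\title[Deformation invariance of the spectral dimension]{Deformation invariance of the spectral dimension for non-Pisot substitution tilings}
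\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a class of non-Pisot self-similar tilings of $\R^d$ we prove that all continuous spectral measures, for all deformations of the tiles, are exact dimensional with one and the same positive dimension. It is given by the Lyapunov exponent of the spectral cocycle with respect to an explicit invariant measure on a torus, and it is the optimal exponent of quantitative weak mixing for $L^2$ functions. The class contains all two-letter substitutions with an irreducible non-Pisot matrix and all weakly mixing tilings in Kenyon's planar family.
\end{abstract}

\maketitle

\section{Introduction}

We show that, for a class of non-Pisot self-similar tilings of $\R^d$, the dimension of the continuous spectrum does not depend on the shapes of the tiles. There is a number $D\in(0,d]$, determined by the substitution, such that for every deformation and every $L^2$ function the continuous part of the spectral measure has local dimension $D$ almost everywhere. No deformation is excluded. In particular, the result covers the self-similar tiling itself and, for two letters, the substitution subshift. These systems are not isomorphic in general: Clark and Sadun \cite{CS03,CS06} showed that outside the Pisot case a change of shapes can create or destroy eigenvalues.

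Quantitative results on such spectra go back to Bufetov and Solomyak \cite{BS14}. For one-dimensional substitutions with an irreducible matrix and a second expanding eigenvalue they proved H\"older estimates for almost every choice of tile lengths, and log-H\"older estimates for the self-similar lengths. In \cite{BS20} they related local dimensions to pointwise Lyapunov exponents of the {\em spectral cocycle}. Trevi\~no \cite{Tr} and Solomyak and Trevi\~no \cite{ST} carried the theory to $\R^d$. The paper \cite{ST} bounds the local dimension from below by means of the cocycle, obtains a positive H\"older exponent for almost every deformation, and asks for upper bounds. For recent work on the Salem case see \cite{MS}.

These results leave open what the exponents are at the frequencies that carry the spectral measure. Baake et al.\ \cite{BFGR,BGM} estimate them at Lebesgue-typical frequencies in order to prove singularity, but a singular measure lives elsewhere. The Erd\H os--Kahane argument used in \cite{BS14,ST,Tr} gives a small unspecified exponent, and it says nothing about any prescribed deformation.

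Our approach is to identify the statistics of a spectrally typical frequency. A deformation determines a $d$-dimensional plane in a torus. We prove that the orbit of a typical point of this plane equidistributes for a measure $\kappa$ which is the same for all deformations. The Fourier coefficients of $\kappa$ are the coincidence densities from Solomyak's overlap algorithm \cite{So}. A law of large numbers for $\kappa$ is first proved on the whole torus. It is transferred to each individual plane by Shmerkin's theorem on self-similar measures \cite{Sh,CoSh}, in the manner of the slicing theorems of those papers. This transfer gives no control while the orbit is near the origin, and there we use the Subspace Theorem. A related combination of Shmerkin's theorem with a count of rounding errors appears in recent work on Bernoulli convolutions \cite{CFMZ}.

Section~\ref{sec:back} fixes the setting, and Section~\ref{sec:main} contains the hypotheses and the main theorem. In Section~\ref{sec:rate} we derive sharp H\"older exponents and rates of weak mixing. In Section~\ref{sec:ex} the hypotheses are verified for two-letter substitutions and for Kenyon's tilings. The main theorem is proved in Section~\ref{sec:proofs}.

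\section{Background}\label{sec:back}

\subsection{Self-similar tilings}
We refer to \cite{So,ST} for the facts in this subsection. Let $\varphi$ be a linear similarity of $\R^d$ with ratio $\theta>1$. Let $\om$ be a primitive aperiodic tile substitution of finite local complexity with prototiles $T_1,\dots,T_m$, so that the patch
$$
\om(T_j)=\bigcup_{k\le m}(T_k+\Dk_{jk})
$$
has support $\varphi T_j$. Tile boundaries have zero volume. The tiling space $X$ has a unique translation-invariant probability measure $\mu$, and $\om$ is a $\mu$-preserving homeomorphism of $X$. Thus every tiling decomposes uniquely into supertiles of each level.

Let $\Gamma$ be the group generated by the return vectors, that is, the translations between tiles of the same type in a tiling. As in \cite{ST}, the prototiles are placed so that $\Dk_{jk}\subset\Gamma$. We identify $\Gamma$ with $\Z^s$ and write $L_0:\R^s\to\R^d$ for the linear extension of the inclusion $\Gamma\subset\R^d$. Then $\varphi L_0=L_0M$ for an integer matrix $M$. Put $A=M^\tr$. The positions of the tiles of type $k$ in $\om^n(T_j)$ form a set $\Dk^n_{jk}\subset\Z^s$. Its elements have the form $\sum_{i<n}M^iy_i$, with each $y_i$ in one of the sets $\Dk_{j'k'}$.

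\subsection{Deformations}
We call a linear map $L:\R^s\to\R^d$ a {\em deformation} if it comes with a uniquely ergodic space $(X^L,\mu_L)$ of tilings, by translates of $m$ tiles with null boundaries, such that the following holds.
\begin{itemize}
\item[(D1)] Each tiling decomposes, measurably and equivariantly, into supertiles of each level. A supertile of level $n$ and type $j$ at position $t$ consists of the supertiles of level $n-1$ and type $k$ at positions $t+LM^{n-1}y$, where $y\in\Dk_{jk}$ and $k\le m$.
\item[(D2)] Every supertile of level $n$ contains a ball of radius $c\theta^n$, with $c>0$ fixed.
\end{itemize}
The map $L_0$ is a deformation. So is every elementary admissible deformation of \cite{ST} whose shape parameter depends only on the return vector, by \cite[Lemma 3.9 and Corollary 3.12]{ST}. For a two-letter substitution, every choice of positive tile lengths is allowed.

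\subsection{Spectral measures and the spectral cocycle}
Write $\ex(t)=e^{2\pi it}$ and $U_tf(\Tk)=f(\Tk-t)$. The spectral measure of $f\in L^2(\mu_L)$ is defined by $\langle U_tf,f\rangle=\int\ex(\langle\lam,t\rangle)\,d\sig_f(\lam)$. Its continuous part is denoted by $\sig_f^c$.

For a bounded compactly supported function $\psi$ on $\R^d$ let $\Phi_j^p\psi(\Tk)=\sum_y\psi(-y)$, where $y$ runs over the positions of the supertiles of $\Tk$ of level $p$ and type $j$. A {\em function of level $p$} is a sum $\sum_j\Phi^p_j\psi_j$.

Such functions, over all $p$, are dense in $L^2(\mu_L)$. Indeed, under hypothesis (H) below supertiles of level $n$ have diameter $O(\theta^n)$. By (D2) there is then an $r$ such that every supertile of level $n+r$ contains one of level $n$ at distance at least $\theta^n$ from its boundary, occupying a definite proportion of its volume. Hence the supertiles containing the origin exhaust $\R^d$ almost surely.

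The spectral cocycle of \cite{BS20,ST} is the cocycle over the endomorphism $A$ of $\T^s=\R^s/\Z^s$ given by
$$
B_n(z)_{jk}=\sum_{y\in\Dk^n_{jk}}\ex(-\langle z,y\rangle),\qquad B_{n+l}(z)=B_l(A^nz)B_n(z).
$$
We use the operator norm $\|B\|=\max_j\sum_k|B_{jk}|v_k/v_j$, where $v_j=\vol T_j$, and put $\rho_n(z)=\theta^{-2dn}\|B_n(z)\|^2$. Then
\begin{equation}\label{eq:sub}
\rho_n\le1,\qquad \rho_{n+l}(z)\le\rho_n(z)\,\rho_l(A^nz).
\end{equation}
For an $A$-invariant probability measure $\nu$ let $\chi(\nu)=\inf_n\frac1n\int\log\|B_n\|\,d\nu$ be the top Lyapunov exponent.

\subsection{Overlaps}
An {\em overlap} is a translation class of pairs of tiles with intersecting interiors, one from some $\Tk\in X$ and one from $\Tk-L_0x$, where $x\in\Z^s$. It is represented by a pair $(T_j,T_{j'}+L_0u)$, and $u\in\Z^s$ is its {\em offset}. It is a {\em coincidence} if $j=j'$ and $u=0$. Applying $\om$ to both tiles produces its {\em children}, whose offsets have the form $Mu+y'-y$ with $y\in\Dk_{jk}$ and $y'\in\Dk_{j'k'}$. We call an overlap {\em bounded} if the offsets of all its descendants form a bounded subset of $\Z^s$.

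\section{The coincidence measure; statement of the result on dimension}\label{sec:main}

We make two hypotheses.
\begin{itemize}
\item[(H)] The characteristic polynomial of $M$ is irreducible over $\Q$. Apart from the $d$ eigenvalues of $\varphi$, its roots of modulus at least $1$ are either one real number $\beta$, or one pair $\beta,\bar\beta$ with $\beta/|\beta|$ not a root of unity. In both cases $1<|\beta|<\theta$.
\item[(C)] Every bounded overlap has a coincidence among its descendants.
\end{itemize}
For real $\beta$, the expanding subspace of $M$ has dimension $d+1$, the smallest allowed in \cite[Theorem 5.6]{ST}. Condition (C) is the overlap coincidence condition of \cite{So}, imposed only on bounded overlaps. In the examples of Section~\ref{sec:ex} it holds automatically.

For $x\in\Z^s$ let $G_n(x)$ be the set of $\Tk\in X$ whose supertile of level $n$ at the origin is also a supertile of level $n$ of $\Tk-L_0x$. Thus $g(x):=\mu(G_0(x))$ is the density of the tiles shared by a tiling and its translate. We have $G_{n+1}(x)\subset G_n(x)$ and $\om G_n(x)=G_{n+1}(Mx)$. Therefore $g(Mx)\ge g(x)$, and the limit
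$$
g_\infty(x)=\lim_{n\to\infty}g(M^nx)
$$
exists. It is defined without reference to any deformation.

\begin{theorem}\label{th:main}
Assume {\rm(H)} and {\rm(C)}. The numbers $g_\infty(x)$, $x\in\Z^s$, are the Fourier coefficients of a mixing $A$-invariant probability measure $\kappa$ on $\T^s$, and
$$
D:=2d-\frac{2\chi(\kappa)}{\log\theta}\in(0,d].
$$
Let $L$ be any deformation and $f\in L^2(\mu_L)$. Then for $\sig_f^c$-almost every $\lam\in\R^d$:
\begin{itemize}
\item[(i)] the sequence $A^nL^\tr\lam$ is equidistributed in $\T^s$ with respect to $\kappa$;
\item[(ii)] the local dimension exists, and
$$
\lim_{r\to0}\frac{\log\sig_f(B(\lam,r))}{\log r}=D;
$$
\item[(iii)] if $f$ has level $0$, then $\frac1n\log\|B_n(L^\tr\lam)\|\to\chi(\kappa)$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The lower bound of \cite[Theorem 4.2]{ST} has the same form as $D$, with a pointwise exponent in place of $\chi(\kappa)$ and a truncation caused by boundary effects. Theorem~\ref{th:main} supplies the matching upper bound asked for in \cite[Remark 4.3(f)]{ST}, at spectrally typical points, and it evaluates the exponent.

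(b) For a self-similar tiling with pure discrete spectrum one has $g_\infty\equiv1$, see \cite{So}. Then $\kappa$ is the point mass at $0$, and the formula correctly gives $D=0$.

(c) Two weakly mixing tilings of $\R^d$ covered by the theorem, with different values of $D$, have mutually singular spectral types on functions of mean zero. This holds whatever the shapes of their tiles.

(d) The theorem concerns almost every frequency. It does not give H\"older regularity at {\em every} frequency for locally constant functions on a prescribed deformation. That question remains open even for $L_0$. We also do not treat matrices with further expanding eigenvalues.
\end{remark}

\section{Eigenvalues, H\"older regularity, and the rate of weak mixing}\label{sec:rate}

Let $E^-$ be the contracting subspace of $A$. The next statement also follows from the eigenvalue criterion of \cite{CS06,ST}; a short proof is given in Section~\ref{sec:est}.

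\begin{prop}\label{prop:eig}
Assume {\rm(H)}. The system $(X^L,\mu_L)$ is weakly mixing unless $L^\tr\R^d+E^-$ contains a non-zero rational vector. In particular, $(X,\mu)$ is weakly mixing.
\end{prop}

So outside countably many proper subvarieties of deformations, Theorem~\ref{th:main} describes the entire spectral measure of every function of mean zero. In general, let $H_c$ be the orthogonal complement of the eigenfunctions, and put
$$
I_f(R)=R^{-d}\int_{|t|\le R}|\langle U_tf,f\rangle|^2\,dt.
$$

\begin{corollary}\label{cor:rate}
Assume {\rm(H)} and {\rm(C)}, and let $L$ be any deformation.
\begin{itemize}
\item[(i)] There is a dense invariant subspace of $H_c$ whose non-zero elements satisfy
$$
\sup_\lam\sig_f(B(\lam,r))=r^{D+o(1)}\quad(r\to0),\qquad I_f(R)=R^{-D+o(1)}\quad(R\to\infty).
$$
\item[(ii)] For every non-zero $f\in H_c$ these two quantities are at least $r^{D+o(1)}$ and $R^{-D+o(1)}$, respectively.
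\end{itemize}
\end{corollary}

\begin{proof}[Derivation from Theorem~\ref{th:main}]
Comparing the indicator of a ball with positive definite kernels gives the standard inequalities (cf.\ \cite{Str})
$$
c\int\sig_f(B(\lam,c/R))\,d\sig_f(\lam)\le I_f(R)\le C\|f\|^2\sup_\lam\sig_f(B(\lam,1/R)).
$$
By Egorov's theorem, the limit in Theorem~\ref{th:main}(ii) is uniform on sets $S$ of almost full $\sig_f$-measure. This proves (ii).

The spectral projection of $f$ to $S$ is close to $f$. Its spectral measure gives every ball of radius $r$ mass $O_\eps(r^{D-\eps})$, for each $\eps>0$. The functions with this property form an invariant linear subspace, which proves (i).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Substitutions of codimension one}
Both families of examples are projections of stepped hypersurfaces.

\begin{defi}
The substitution $\om$ has {\em codimension one} if $s=m=d+1$ and the following holds.
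\begin{itemize}
\item[(a)] Replacing each $T_j$ by the $L_0$-image of the $j$-th coordinate $d$-face of the unit cube turns every tiling in $X$ into a face-to-face tiling.
\item[(b)] Orient the $d$-faces by $L_0$. Up to an overall sign, the substitution of faces is the degree $d$ part of a chain map $\om_*$ of the cubical complex of $\Z^s$, which fixes the vertex $0$ and satisfies $\om_*(c+x)=\om_*c+Mx$.
\end{itemize}
\end{defi}

It suffices to give $\om_*$ in degrees at most $d$, because the complex is acyclic.

\begin{prop}\label{prop:codim}
A substitution of codimension one which satisfies {\rm(H)} also satisfies {\rm(C)}.
\end{prop}

\begin{proof}
The idea is that the volume between two stepped hypersurfaces grows faster than their area. Choose coordinates $(t,u)\in\R^d\times\R$ on $\R^s$ in which $L_0(t,u)=t$ and $M(t,u)=(\varphi t,\beta u)$. Since $L_0$ is injective on $\Z^s$, condition (a) shows that a tiling with tile positions in $\Gamma$ lifts to a union of $d$-faces. This union is the graph of a uniformly Lipschitz function on $\R^d$.

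Suppose that a bounded overlap has no coincidence among its descendants. Realize it by tilings $\Tk,\Tk'$ with positions in $\Gamma$. Take open balls $V'\Subset V$ in the intersection of its two tiles. Let $u_n,u_n'$ be the functions whose graphs lift $\om^n\Tk,\om^n\Tk'$. On $\varphi^nV$ both are $O(|\beta|^n)$. Boundedness of the overlap gives $|u_n-u_n'|\le H$ there, with $H$ independent of $n$. For large $n$ the graphs share no face over $\varphi^nV'$.

The region between the graphs is a union of unit cubes, and every face which is not shared is adjacent to one of them. So at least $c\theta^{dn}$ of these cubes have their centers over $\varphi^nV'$. After exchanging $\Tk$ and $\Tk'$ if necessary, for infinitely many $n$ at least half of those lie in $\{u_n'\le u\le u_n\}$. Let $\mathcal C$ be the chain formed by the latter cubes. With a suitable orientation,
$$
\partial\mathcal C=P-P'+Z,
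$$
where $P$ and $P'$ are sums of distinct faces of the two graphs, and $Z$ consists of $O(\theta^{(d-1)n})$ faces lying near the boundary of the ball.

Fix $r$. The map $\om_*$ descends to the torus and acts on its top homology by $\det M$. Hence $\om_*^r$ multiplies signed volume by $(\det M)^r$, and Stokes' formula gives
\begin{equation}\label{eq:vol}
\Bigl|\int_{\om_*^r\partial\mathcal C}u\,dt\Bigr|\ge c\,\theta^{dn}(\theta^d|\beta|)^r .
\end{equation}
Up to a common sign, $\om_*^rP$ and $\om_*^rP'$ are the graphs of $u_{n+r}$ and $u'_{n+r}$ over sets $Y$ and $Y'$. These sets lie in $\varphi^{n+r}V$ when $n$ is large. The cycle $\om_*^r\partial\mathcal C$ projects to zero in $\R^d$, so $\vol(Y\triangle Y')=O_r(\theta^{(d-1)n})$. The left side of \eqref{eq:vol} is therefore at most
$$
H\theta^{d(n+r)}\vol V+O_r\bigl(\theta^{(d-1)n}|\beta|^n\bigr).
$$
Divide by $\theta^{d(n+r)}$ and let $n\to\infty$. We get $c|\beta|^r\le H\vol V$ for every $r$, which is impossible.
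\end{proof}

\subsection{Two-letter substitutions}

\begin{corollary}\label{cor:two}
Let $\zeta$ be a primitive substitution on two letters whose matrix has irrational eigenvalues $\theta,\beta$ with $\theta>|\beta|>1$. Then all non-zero continuous spectral measures of the subshift of $\zeta$, and of its tiling flows with arbitrary positive tile lengths, have the same exact dimension
$$
D=2-\frac2{\log\theta}\int_{\T^2}\log|\det B_1|\,d\kappa\in(0,1].
$$
\end{corollary}

\begin{proof}
The substitution is aperiodic because $\theta$ is irrational. Some letter, say $a$, therefore occurs twice in a row, and either $bb$ or $aba$ occurs. So the two tile lengths generate $\Gamma$, and $M$ is the substitution matrix. Sending each edge of $\Z^2$ to the staircase of its image word shows that $\zeta$ has codimension one. Thus Theorem~\ref{th:main} applies to all the flows.

For the subshift take both lengths equal to $1$, and extend a function on the subshift constantly along the tiles. The spectral measure of the extension is $(\sin\pi\lam/\pi\lam)^2$ times the periodic lift of the original one.

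It remains to compute $\chi(\kappa)$. The vector $w(z)=(1-\ex(-z_1),1-\ex(-z_2))^\tr$ satisfies $B_1(z)w(z)=w(Az)$, by telescoping. Since $\kappa$ is ergodic and $D>0$, we have $\kappa(\{0\})=0$. By recurrence, one Lyapunov exponent is $0$. The top one is $\chi(\kappa)\ge\frac12\log\theta>0$, and the two add up to $\int\log|\det B_1|\,d\kappa$.
\end{proof}

For the substitution $a\mapsto abbb$, $b\mapsto a$ of \cite{BFGR}, the integrand is $\log|1+2\cos2\pi z_2|$.

\subsection{Kenyon's tilings}
Let $p,q\ge0$ and $r\ge1$ be integers such that $z^3-pz^2+qz+r$ is irreducible and has a complex Perron root $\tau$. Kenyon \cite{Ke} constructed a self-similar tiling of $\C$ with expansion $\tau$ from the free group endomorphism
$$
a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto c^pa^{-r}b^{-q}.
$$
It is weakly mixing exactly when $r>p+q+1$, see \cite[Proposition 6.3]{ST}.

\begin{corollary}
If $r>p+q+1$, then Theorem~\ref{th:main} and Corollary~\ref{cor:rate} hold for Kenyon's tiling and for every one of its deformations.
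\end{corollary}

\begin{proof}
By \cite[Lemmas 6.1 and 6.4]{ST}, we have $\Gamma=\Z[\tau]\cong\Z^3$, and the real root $\beta$ satisfies $1<|\beta|<|\tau|$. This is (H). By \cite[Proposition 6.2]{ST}, the tiles can be replaced by the three parallelograms spanned by pairs from $1,\tau,\tau^2$, and these meet face-to-face.

The endomorphism defines $\om_*$ on the edges of $\Z^3$. The substitution of parallelograms is obtained by writing the image of each basic commutator as a product of conjugates of basic commutators. This says precisely that $\partial\om_*=\om_*\partial$ on faces. So Proposition~\ref{prop:codim} applies.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Notation}
By (H), $\R^s=E\oplus F\oplus E^-$, where $E$ and $F$ are the $A$-invariant subspaces belonging to the eigenvalues of modulus $\theta$ and $|\beta|$. Here $E=L_0^\tr\R^d$. Put
$$
b=|\det (A|_F)|,\qquad\gamma=\log\theta/\log|\beta|>1.
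$$
Let $\pi(z)$ be the bilinear pairing of $z$ with a $\beta$-eigenvector of $M$ whose entries are integers of $\Q(\beta)$. Then $\pi(Az)=\beta\pi(z)$ and $\ker\pi=E\oplus E^-$. By irreducibility the entries are linearly independent over $\Q$. Taking field norms gives
\begin{equation}\label{eq:liou}
|\pi(K)|\ge c|K|^{1-s},\qquad K\in\Z^s\setminus\{0\}.
\end{equation}

Fix a deformation $L$, a function $f$ of level $p$, and a ball $\Omega\subset\R^d$. Constants may depend on these unless we say otherwise. Write $\sig=\sig_f$ and $z_n=z_n(\lam)=A^{n+p}L^\tr\lam$.

If $L^\tr\lam\in F\oplus E^-$ for some $\lam\ne0$, then supertiles of level $n$ lie in slabs of width $O(|\beta|^n)$, contrary to (D2). Consequently,
\begin{equation}\label{eq:grow}
|z_n(\lam)|\asymp\theta^n|\lam|,\qquad|\pi(z_n(\lam))|\le C|\beta|^n|\lam|.
\end{equation}

Let $[z]\in\Z^s$ be defined by $z-[z]\in[-\frac12,\frac12)^s$, and put
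$$
K_n=[z_n],\qquad\xi_n=z_n-K_n,\qquad\delta_n=K_{n+1}-AK_n=[A\xi_n].
$$
The vectors $\delta_n$ are bounded. We say that there is a {\em carry} at time $n$ if $\delta_n\ne0$. Let $N_\lam[n,t)$ be the number of carries at times $n,\dots,t-1$.

An {\em $n$-cell} is a non-empty level set of $\lam\mapsto K_n(\lam)$. By \eqref{eq:grow}, it has diameter at most $C_0\theta^{-n}$ for some $C_0\ge2$. Also, a ball of radius $\theta^{-n}$ meets boundedly many $n$-cells.

\subsection{Spectral estimates}\label{sec:est}

\begin{lemma}\label{lem:mass}
If a Borel set $S$ has diameter at most $C_0\theta^{-n}$, then $\sig(S)\le C\sup_{\lam\in S}\rho_n(z_0(\lam))$.
\end{lemma}

\begin{proof}
Let $f=\sum_j\Phi^p_j\psi_j$. By (D1), also $f=\sum_j\Phi_j^{n+p}\psi^{(n)}_j$, where the vectors of Fourier transforms satisfy $\widehat\psi^{(n)}(\lam)=B_n(z_0(\lam))\widehat\psi(\lam)$. The operator $U(\psi)=\int\psi(t)U_{-t}\,dt$ is the spectral multiplier $\widehat\psi$, and $U(\psi)\Phi_j^n\psi'=\Phi_j^n(\psi*\psi')$.

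Fix a bounded compactly supported $\phi_0$ with $|\widehat\phi_0|\ge1$ on the closed ball of radius $C_0$ about $0$. For some $\lam_0\in S$ let $\phi(t)=\theta^{-dn}\phi_0(\theta^{-n}t)\ex(\langle\lam_0,t\rangle)$. Then $|\widehat\phi|\ge1$ on $S$, and
$$
U(\phi)f=\sum_jU(\psi_j^{(n)})\,\Phi_j^{n+p}\phi.
$$
By (D2), the positions of supertiles of level $n+p$ and of a given type are $c\theta^n$-separated. Hence $|\Phi_j^{n+p}\phi|\le C\theta^{-dn}$. Apply the spectral projection to $S$ and take norms. This gives $\sig(S)^{1/2}\le C\theta^{-dn}\sup_S\|B_n(z_0(\lam))\|$.
\end{proof}

We shall use the following form of the Plancherel--P\'olya inequality. If a bounded function $\Psi$ on $\R^k$ has its spectrum in a fixed ball, then $\Psi$ is its own convolution with a fixed Schwartz function, so
\begin{equation}\label{eq:pp}
|\Psi(u)|^2\le C\int|\Psi(u+y)|^2(1+|y|)^{-k-1}\,dy.
\end{equation}

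\begin{lemma}\label{lem:leaf}
Let $n,l\ge0$ and let $Q$ be an $n$-cell. At most $C\theta^{dl}$ of the $(n+l)$-cells $Q'$ meet $Q$, and
$$
\sum_{Q'}\ \sup_{\lam\in Q\cap Q'}\rho_l(z_n(\lam))\le C.
$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:grow}. An entry of $B_l(z_n(\lam))$ is a sum $\Psi(\lam)=\sum_{y\in Y}\ex(-\langle\lam,y\rangle)$ with $Y=LM^{n+p}\Dk^l_{jk}$. The set $Y$ has $O(\theta^{dl})$ points of norm $O(\theta^{n+l})$, and it is $c\theta^n$-separated by (D2).

Take $\lam_0\in Q$. Let $H_0$ be a Schwartz function with spectrum in $B(0,c/2)$ and with $|H_0|\ge1$ on the closed ball of radius $C_0$ about $0$. Put $H(\lam)=H_0(\theta^n(\lam-\lam_0))$. By orthogonality, $\|H\Psi\|_2^2\le C\theta^{dl-dn}$.

Choose one point in each set $Q\cap Q'$. Every ball of radius $\theta^{-n-l}$ contains boundedly many of them. By \eqref{eq:pp}, rescaled by $\theta^{n+l}$, the sum of $|H\Psi|^2$ over these points is at most $C\theta^{d(n+l)}\|H\Psi\|_2^2\le C\theta^{2dl}$.
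\end{proof}

The two lemmas will be combined as follows. Given $S\subset\Omega$ and times $0=n_0\le\dots\le n_r$, Lemma~\ref{lem:mass} yields
\begin{equation}\label{eq:chain}
\sig(S)\le C\sum_{Q_0,\dots,Q_r}\ \sup_{S\cap Q_0\cap\dots\cap Q_r}\rho_{n_r}(z_0),
\end{equation}
where $Q_i$ runs over the $n_i$-cells. We then factor $\rho_{n_r}$ by \eqref{eq:sub} and sum over $Q_r,Q_{r-1},\dots$ in this order. Each interval $[n_i,n_{i+1})$ contributes at most a constant factor, by Lemma~\ref{lem:leaf}.

The next lemma is a form of the basic estimate of \cite{BS14}; see also \cite[Lemma 5.3]{ST}.

\begin{lemma}\label{lem:loss}
There is an $r$ such that $\rho_r(z)<1$ for all $z\notin\Z^s$. Moreover, for some $c_0>0$,
$$
\rho_{t-n}(z_n(\lam))\le C\exp\bigl(-c_0N_\lam[n,t)\bigr).
$$
\end{lemma}

\begin{proof}
Take finitely many return vectors which generate $\Z^s$. By primitivity there is an $r$ such that, for every $j$, each of them belongs to $\Dk^r_{jk}-\Dk^r_{jk}$ for some $k$. If $z\notin\Z^s$, there is then cancellation in every row of $B_r(z)$. So $\rho_r(z)<1$.

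A carry at time $i$ forces $|\xi_i|\ge c$, hence $\rho_r(z_i)\le e^{-c'}$ by compactness. At least $N_\lam[n,t)/r-1$ of the carries in $[n,t-r]$ lie in one residue class modulo $r$. Now use \eqref{eq:sub}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eig}]
An eigenvalue $\lam\neq0$ is an atom of $\sig_f$ for some $f$ of finite level. By Lemmas~\ref{lem:mass} and~\ref{lem:loss}, it has only finitely many carries. So $\xi_{n+1}=A\xi_n$ for all large $n$. The $\xi_n$ are bounded, hence they eventually lie in $E^-$. Thus the rational vector $A^{-n-p}K_n$ lies in $L^\tr\lam+E^-$, and it is non-zero by \eqref{eq:grow}. For $L=L_0$ this contradicts \eqref{eq:liou}.
\end{proof}

\subsection{A law of large numbers on the torus}
This subsection concerns only the undeformed space $X$. Let $G_n^*(x)\subset G_0(x)$ be the event that the tile at the origin, translated by $L_0x$, is a tile of the same supertile of level $n$. On $G_0(x)\setminus G_n^*(x)$ the origin is within $|L_0x|$ of the boundary of that supertile. Therefore
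\begin{equation}\label{eq:bdry}
\mu\bigl(G_0(x)\setminus G_n^*(x)\bigr)\to0\quad\text{as}\quad\theta^{-n}|L_0x|\to0 .
\end{equation}

\begin{lemma}\label{lem:mix}
For $x,x'\in\Z^s$ we have $g(M^{n}x+M^{i}x')\to g_\infty(x)g_\infty(x')$ as $i\to\infty$ and $n-i\to\infty$.
\end{lemma}

\begin{proof}
Let $\pi'$ be a non-zero linear form with $\pi'M=\beta\pi'$. Put $R=2\max|\pi'(y)|/(|\beta|-1)$, the maximum being over $y\in\bigcup\Dk_{jk}$. Say that an overlap has {\em escaped} if its offset satisfies $|\pi'(u)|\ge R+1$. The children of an escaped overlap have escaped, and the children of a coincidence are coincidences.

An overlap has only finitely many descendants which have not escaped. Indeed, for their offsets $u$ the quantities $L_0u$ and $\pi'(u)$ are bounded, and so is the component of $u$ in the contracting subspace of $M$. By (C), every overlap has a descendant which has escaped or is a coincidence.

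Let $\Tk$ have law $\mu$, and let $\Tk'=\Tk-L_0M^nx$. For $l\le n$, the supertiles $S_l$ of $\Tk$ and $S_l'$ of $\Tk'$ of level $l$ at the origin form an overlap, after rescaling by $\varphi^{-l}$. Given the overlaps of levels $l,\dots,n$, the origin is uniformly distributed in $S_l\cap S_l'$. So, as $l$ decreases from $n$, these overlaps form a Markov chain in which every child has positive probability. It starts in a finite set which depends only on $x$. By the previous paragraph, the overlap of level $l$ has escaped or is a coincidence with probability tending to $1$ as $n-l\to\infty$.

Choose $i<l'<l<n$ with all three differences tending to infinity. Let $T$ be the tile of $\Tk$ at the origin. The event $G_0(M^nx+M^ix')$ says that $T+L_0M^ix'\in\Tk'$. With probability $1-o(1)$, this translate of $T$ lies inside $S_l\cap S_l'$. Assume that it does.

If the overlap of level $l$ is a coincidence, that is, on $G_l(M^nx)$, our event is equivalent to $G_0(M^ix')$. If it has escaped, with offset $u$, our event would give $M^lu+y'-y=M^ix'$ for some $y,y'\in\bigcup\Dk^l_{jk}$. This is impossible for large $l-i$, because $|\pi'(y'-y)|\le R|\beta|^l$. Using \eqref{eq:bdry}, we obtain
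$$
g(M^nx+M^ix')=\mu\bigl(G_l(M^nx)\cap G^*_{l'}(M^ix')\bigr)+o(1).
$$

The first event on the right does not depend on the location of the origin within $S_l$. The second depends only on the type of $S_{l'}$ and the location of the origin within it. By the Perron--Frobenius theorem they are asymptotically independent as $l-l'\to\infty$. Their probabilities are $g(M^{n-l}x)$ and $g(M^ix')+o(1)$.
\end{proof}

Let $\nu_j$ be the number of tiles of type $j$ per unit volume. The measure
$$
d\kappa_n(z)=\theta^{-dn}\sum_{j,k}\nu_jv_k\,|B_n(z)_{jk}|^2\,dz
$$
is a probability measure on $\T^s$, and expanding the square gives $\widehat\kappa_n(x)=\mu(G_n^*(x))$. By \eqref{eq:bdry}, $\widehat\kappa_n(M^ix)\to g_\infty(x)$ as $i\to\infty$ and $n-i\to\infty$. Hence $g_\infty=\widehat\kappa$ for a probability measure $\kappa$.

This measure is invariant since $g_\infty(Mx)=g_\infty(x)$, and it is mixing by Lemma~\ref{lem:mix}. The same lemma with $x'=-x$, together with \eqref{eq:bdry}, shows that
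\begin{equation}\label{eq:lln}
\int\Bigl|\frac1n\sum_{i<n}\ex(\langle A^iz,x\rangle)-\widehat\kappa(x)\Bigr|^2d\kappa_n(z)\to0,\qquad x\in\Z^s.
\end{equation}

We need a discrete version of \eqref{eq:lln}. For $w\in\Z^s$ let $Z_k(w)$ be the set of $\xi\in[-\frac12,\frac12)^s$ with $[A^k\xi]=w$. Put
$$
\Wk_k=\{w:Z_k(w)\ne\emptyset\},\qquad p_k(w)=\sup_{Z_k(w)}\rho_k.
$$
Given $x\in\Z^s$ and $\eta>0$, call $w\in\Wk_k$ {\em atypical} if some $\xi\in Z_k(w)$ satisfies
$$
\Bigl|\frac1k\sum_{i<k}\ex(\langle A^i\xi,x\rangle)-\widehat\kappa(x)\Bigr|>\eta.
$$

\begin{lemma}\label{lem:torus}
We have $\sum_{w\in\Wk_k}p_k(w)\le C_1b^k$, with $C_1$ independent of $k$. For fixed $x$ and $\eta$, the sum over the atypical $w$ is $o(b^k)$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be equal to $A$ on $E\oplus F$ and to the identity on $E^-$. Then $|\det\tilde A|=\theta^db$. The entries of $B_k(\tilde A^{-k}u)$, as functions of $u$, have their spectra in a ball independent of $k$. Also $\rho_k\le C\theta^{-dk}\,d\kappa_k/dz$. So \eqref{eq:pp} gives
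$$
\rho_k(\xi)\le Cb^k\int_{\T^s}\sum_{K\in\Z^s}\bigl(1+|\tilde A^k(z+K-\xi)|\bigr)^{-s-1}d\kappa_k(z).
$$
Choose any points $\xi_w\in Z_k(w)$. We have $\tilde A^k\xi_w=w+O(1)$, and the maps $\tilde A^{-k}$ are uniformly bounded. Hence a unit ball contains $\tilde A^k(\xi_w-K)$ for only boundedly many pairs $(w,K)$. Summing over $w$ proves the first claim.

For $R\ge1$, the same estimate bounds the sum over atypical $w$ by $Cb^k(\kappa_k(V_R)+1/R)$. Here $V_R\subset\T^s$ consists of the points $\xi_w+\tilde A^{-k}u$ with $w$ atypical and $|u|\le R$. Now $\sum_{i<k}|A^i\tilde A^{-k}u|\le C|u|$, and $\tilde A^kZ_k(w)$ has bounded diameter. So for large $k$ the average in \eqref{eq:lln} differs from $\widehat\kappa(x)$ by more than $\eta/2$ on $V_R$. Thus $\kappa_k(V_R)\to0$. Finally let $R\to\infty$.
\end{proof}

\subsection{Long intervals without carries}
Our goal here is Proposition~\ref{prop:quiet}, which says that a typical orbit does not linger near $0$. We use the following special case of Evertse's consequence of the Subspace Theorem. In his notation, $S$ consists of the infinite places and the primes dividing $\beta$, and $T$ is the given embedding in $\C$.

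\begin{theorem}[{\cite[Theorem 2]{Ev}}]\label{th:ev}
For $r\ge1$ and $\eps>0$ there is $c>0$ with the following property. Let $y_1,\dots,y_r$ be integers of $\Q(\beta)$ and let $m_1,\dots,m_r\ge0$. Suppose that no non-empty subsum of $\sum y_i\beta^{m_i}$ vanishes. Then
$$
\Bigl|\sum_iy_i\beta^{m_i}\Bigr|\ge cH^{-\eps}\,\max_i|y_i\beta^{m_i}|\,\prod_i|{\rm Norm}(y_i)|^{-1},
$$
where $H$ is the largest modulus of a conjugate of one of the terms.
\end{theorem}

The next lemma says that two frequencies cannot both have few carries just after they separate. Bounds of order $\log l$ for such counts are known \cite{BS14,GY}, but we need an arbitrarily large constant. The proof follows the usual application of the Subspace Theorem to lacunary sums, as in \cite{CZ}.

\begin{lemma}\label{lem:sep}
For every $a\ge1$ there is $l_0$ with the following property. If $C_0\theta^{-n-1}<|\lam-\lam'|\le C_0\theta^{-n}$ and $l_0\le l\le(\gamma-1)n$, then
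$$
N_\lam[n,n+l)+N_{\lam'}[n,n+l)>a\log l.
$$
\end{lemma}

\begin{proof}
For $0\le i\le l$ put $J_i=K_{n+i}(\lam)-K_{n+i}(\lam')$ and $x_i=\pi(J_i)$. By \eqref{eq:grow}, $c\theta^i-C\le|J_i|\le C\theta^i$. Thus $x_i\neq0$ once $i$ exceeds a constant, and all conjugates of $x_i$ are $O(\theta^i)$. Since $n+l\le\gamma n$, \eqref{eq:grow} also gives $|x_i|\le C$. Finally, $x_{i+1}=\beta x_i+\Delta_i$, where $\Delta_i$ lies in a fixed finite set of algebraic integers. It vanishes unless $\lam$ or $\lam'$ has a carry at time $n+i$.

Suppose that at most $a\log l$ of the $\Delta_i$ are non-zero. Choose a large even integer $R$, and then $\eps>0$, so that with $r=\lfloor3a\log R\rfloor$ we have
\begin{equation}\label{eq:choice}
\Bigl(\frac{2s}R+\eps\Bigr)\log\theta<\frac{\log|\beta|}{2r+2}.
\end{equation}
For large $l$, the interval $[\sqrt l,l]$ contains at least $\log l/(3\log R)$ intervals $[h/R,h)$ with $h$ a power of $R$. One of them contains at most $r$ indices with $\Delta_i\ne0$. Its upper half $[h/2,h)$ then contains at least $h/(2r+2)-1$ consecutive indices with $\Delta_i=0$. If $j$ is the first of these, the bound $|x_i|\le C$ at the end of the run gives
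$$
|x_j|\le C|\beta|^{-h/(2r+2)}.
$$

On the other hand,
$$
0\ne x_j=\beta^{j-h/R}x_{h/R}+\sum_{h/R\le i<j}\beta^{j-1-i}\Delta_i
$$
is a sum of at most $r+1$ non-zero terms. Delete vanishing subsums and apply Theorem~\ref{th:ev}. We have $H\le C\theta^h$, and both $|{\rm Norm}(x_{h/R})|$ and $|x_{h/R}|^{-1}$ are $O(\theta^{sh/R})$. Hence $|x_j|\ge c\,\theta^{-2sh/R-\eps h}$. As $h\ge\sqrt l$, this contradicts \eqref{eq:choice} for large $l$.
\end{proof}

Fix $a\ge1$ with $c_0a\ge21$, and let $l_1$ be a large constant. An interval of integers $[n,t)$ of length $l=t-n$ will be called a {\em lull} for $\lam$ if $l_1\le l\le4n$ and
$$
N_\lam[n,t)\le2a\log l,\qquad N_\lam\bigl[n,t-\lceil\sqrt l\,\rceil\bigr)\ge\frac a3\log l.
$$
A lull has so few carries that its course is essentially determined by the past, yet enough carries to make that course unlikely.

\begin{lemma}\label{lem:lull}
If $l_1$ is large enough, then for any disjoint intervals $I_1,\dots,I_r$,
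$$
\sig\{\lam\in\Omega:\ I_1,\dots,I_r\text{ are lulls for }\lam\}\le C\prod_i|I_i|^{-6}.
$$
\end{lemma}

\begin{proof}
Let $[n,t)$ be a lull for two distinct points $\lam,\lam'$ of one $n$-cell, and put $t'=t-\lceil\sqrt l\,\rceil$. Define $n_*\ge n$ by $C_0\theta^{-n_*-1}<|\lam-\lam'|\le C_0\theta^{-n_*}$. If $n_*\le t'$, the two points have together at most $4a\log l\le8a\log\lceil\sqrt l\,\rceil$ carries in $[n_*,n_*+\lceil\sqrt l\,\rceil)$. Since $n_*\ge l/4$, this contradicts Lemma~\ref{lem:sep} when $l_1$ is large.

So the points of an $n$-cell for which $[n,t)$ is a lull lie in boundedly many $t'$-cells. By Lemma~\ref{lem:loss}, they satisfy $\rho_{t'-n}(z_n)\le Cl^{-7}$.

Apply \eqref{eq:chain} with the times $n$ and $t'$ of all the lulls. Each interval $[n,t')$ contributes a factor $Cl^{-7}$, and the interval preceding it contributes a factor $C$. It remains to take $l_1\ge C^2$.
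\end{proof}

Call a time $t$ {\em $h$-quiet} if $N_\lam[t-h,t)=0$.

\begin{prop}\label{prop:quiet}
For $\sig^c$-almost every $\lam\in\Omega$ and every $h\ge l_1$, the $h$-quiet times have upper density at most $6/h$.
\end{prop}

\begin{proof}
The sum $\sum_t\sum_{l\ge t^{1/3}}l^{-6}$ is finite. By Lemma~\ref{lem:lull} and Borel--Cantelli, we may assume that for all large $t$ every lull $[n,t)$ of $\lam$ has length less than $t^{1/3}$.

\smallskip
{\em Step 1.} Call $t$ {\em sparse} if $N_\lam[\lfloor t/2\rfloor,t)\le a\log t$. We show that only countably many of our $\lam$ have infinitely many sparse times.

Suppose that $t$ is large and sparse, while $t'=\lfloor t/2\rfloor$ is not sparse. Then there is $n\ge\lfloor t'/2\rfloor$ with $N_\lam[n,t')=\lceil\frac a2\log t\rceil$. The interval $[n,t)$ is a lull of length at least $t/2$, which was excluded. So $\lfloor t/2\rfloor$ is sparse whenever $t$ is large and sparse.

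Assume now that there are infinitely many sparse times. Descending from them, we cover every $[n,2n)$ with $n$ large by at most three intervals $[\lfloor t/2\rfloor,t)$, with $t\le4n$ sparse. Hence $N_\lam[n,2n)\le4a\log n$ for all $n\ge n_0(\lam)$.

By Lemma~\ref{lem:sep}, applied with $16a$ and $l=\lceil\sqrt n\,\rceil$, two such points with the same $n_0$ cannot be arbitrarily close. These points therefore form a countable set, which is $\sig^c$-null. We discard it.

\smallskip
{\em Step 2.} Every large $h$-quiet time $t$ is the right endpoint of a lull of length at least $h$. To see this, let $l$ be the least integer $l\ge h$ with $N_\lam[t-l,t)\ge a\log l$. It exists and satisfies $h<l\le\lceil t/2\rceil$, because $t$ is not sparse. By minimality,
$$
N_\lam[t-l,t)\le a\log l+1,\qquad N_\lam\bigl[t-\lceil\sqrt l\,\rceil,t\bigr)\le a\log\lceil\sqrt l\,\rceil\le\frac{2a}3\log l.
$$
So $[t-l,t)$ is a lull.

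\smallskip
{\em Step 3.} Consider the lulls contained in $[0,n)$ with lengths in $[h,n^{1/3}]$. Let $W_n(\lam)$ be the largest total length of a disjoint family of them. By Step 2 and the Vitali covering lemma, there are at most $3W_n+O_\lam(1)$ $h$-quiet times up to $n$.

Put $u=n^{-1/3}$. Expanding a product gives
$$
e^{uW_n}\le\sum_{\mathcal F}\prod_{I\in\mathcal F}(e^{u|I|}-1),
$$
where $\mathcal F$ runs over all disjoint families of these lulls, including the empty one. Since $e^{u|I|}-1\le2u|I|$, Lemma~\ref{lem:lull} yields
$$
\int_\Omega e^{uW_n}\,d\sig\le C\exp\Bigl(2un\sum_{l\ge h}l^{-5}\Bigr)\le Ce^{un/h}.
$$
Hence $\sig\{\lam\in\Omega:W_n\ge2n/h\}\le C\exp(-n^{2/3}/h)$. This is summable in $n$, and Borel--Cantelli completes the proof.
\end{proof}

\subsection{From the torus to a plane}
The next theorem is due to Shmerkin \cite[Theorem 6.2]{Sh} on the line and to Corso and Shmerkin \cite[Corollary 1.12]{CoSh} in the plane. They compute the $L^q$ dimensions. The form below follows on letting $q\to\infty$, as in \cite[Lemma 1.7]{Sh}.

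\begin{theorem}\label{th:sh}
Let $\mathbb K=\R$ and $0<\vartheta<1$, or let $\mathbb K=\C$ and $0<|\vartheta|<1$ with $\vartheta/|\vartheta|$ not a root of unity. Let $Y\subset\mathbb K$ be finite. Suppose there is $c>0$ such that $|\sum_{i=1}^j\vartheta^i(y_i-y_i')|\ge c^j$ for all $j$ and all distinct words $y,y'\in Y^j$. Let $\nu$ be the law of $\sum_{i\ge1}\vartheta^iy_i$, where the $y_i$ are independent with a common law $P$ on $Y$. Then $\nu(B(y,r))\le C_\tau r^\tau$ for all $y\in\mathbb K$, all $r>0$, and all
$$
0<\tau<\min\Bigl\{\dim_\R\mathbb K,\ \frac{\log\max P}{\log|\vartheta|}\Bigr\}.
$$
\end{theorem}

Divide time into blocks of length $k$, and put
$$
w_i(\lam)=K_{ki}-A^kK_{k(i-1)}=[A^k\xi_{k(i-1)}]\in\Wk_k.
$$
For $\alpha:\Wk_k\to[0,\infty)$ let $\|\alpha\|_*=\max\{\max\alpha,\ b^{-k}\sum\alpha\}$.

\begin{lemma}\label{lem:slice}
There is $C_2\ge1$, depending only on $M$, such that for all large even $k$ and all $\alpha$,
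$$
\sum\alpha(w_1)\cdots\alpha(w_j)\le(j+1)^C\,(C_2\|\alpha\|_*)^j,\qquad j\ge1.
$$
The sum is over the sequences $(K_0,w_1,\dots,w_j)$ which occur for some $\lam\in\Omega$. The constant $C$ may depend on $k$ and $\alpha$.
\end{lemma}

\begin{proof}
We first show that, uniformly in $y$,
\begin{equation}\label{eq:slice}
\sum\Bigl\{\prod_{i=1}^j\alpha(w_i):\ w\in\Wk_k^j,\ \Bigl|\sum_{i=1}^j\beta^{k(j-i)}\pi(w_i)-y\Bigr|\le1\Bigr\}\le C(C_2\|\alpha\|_*)^j.
\end{equation}

Different words may have the same sum, and we remove these exact overlaps by rounding. Write $z=z^++z^-$ with $z^+\in E\oplus F$ and $z^-\in E^-$. Use a norm in which $|A^{-1}z^+|\le|z^+|/|\beta|$. For $w\in\Wk_k$ we have $|A^{-k}w^+|\le C_3$ and $|w^-|\le C_3$, with $C_3$ depending only on $M$.

Given an integer $q\ge1$, define $\hat w\in q\Z^s$ by $w-\hat w\in\{0,\dots,q-1\}^s$. A non-zero difference $\Delta=\hat w-\hat w'$ is $q$ times a non-zero lattice vector whose component in $E^-$ is bounded independently of $q$ and $k$. Since $E^-\cap\Z^s=\{0\}$, it follows that $|\Delta^+|\ge cq$. Fix $q$ with $cq>8C_3$.

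For large $k$ we have $|\beta|^k\ge2$ and $|A^{-k}\Delta^+|\le4C_3$. If $\Delta_1,\dots,\Delta_j$ are differences of rounded digits and $\Delta_1\ne0$, then
$$
\Bigl|\sum_{i\ge2}A^{-k(i-1)}\Delta_i^+\Bigr|\le8C_3<|\Delta_1^+|.
$$
Thus distinct words $\hat w$ give distinct lattice points $\sum A^{k(j-i)}\hat w_i$. By \eqref{eq:liou}, Theorem~\ref{th:sh} applies with $\vartheta=\beta^{-k}$ and $Y=\{\pi(\hat w):w\in\Wk_k\}$.

Let $P$ be the image of $\alpha/\sum\alpha$ under $w\mapsto\pi(\hat w)$, so that $\max P\le q^s\max\alpha/\sum\alpha$. By the theorem, the $\nu$-measure of a ball of radius $O(|\beta|^{-kj})$ is at most $C(2\max\{\max P,b^{-k}\})^j$. This is trivially true also when $\max P=1$.

Now fix the residues $w_i-\hat w_i$, for which there are $q^{sj}$ choices. The condition in \eqref{eq:slice} then confines $\sum_{i\ge1}\vartheta^i\pi(\hat w_i)$ to one such ball, whatever the terms with $i>j$ are. This proves \eqref{eq:slice} with $C_2=2q^{2s}$.

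It remains to take the deformation into account. If $K_n(\lam)$ is given, then $\lam$ is known up to $C_0\theta^{-n}$. By \eqref{eq:grow}, $\pi(K_{n'}(\lam))$ is then known up to $O(1)$ for $n\le n'\le\gamma n$. Moreover,
$$
\pi(K_{kj''})=\beta^{k(j''-j')}\pi(K_{kj'})+\sum_{j'<i\le j''}\beta^{k(j''-i)}\pi(w_i).
$$
So, for $j'<j''\le\gamma j'$ and a given past, the possible words $(w_i)_{j'<i\le j''}$ are covered by boundedly many sums of the form \eqref{eq:slice}. After a bounded initial segment, $[1,j]$ splits into $O(\log(j+1))$ such ranges. Multiplying the estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The measure $\kappa$ has already been constructed. We continue to work with $f$ of level $p$ and with $\lam\in\Omega$.

\smallskip
{\em Equidistribution.} Fix $x\in\Z^s$ and $\eta>0$, and take an integer $h\ge\max\{l_1,12/\eta\}$. Let $k\ge4h$ be large and even. Call a block {\em active} if it contains at least $k/(4h)$ carries. A block which is not active accounts for at least $k/2$ of the $h$-quiet times. By Proposition~\ref{prop:quiet}, for $\sig^c$-almost every $\lam$ such blocks have upper density at most $\eta$. On an active block, Lemma~\ref{lem:loss} bounds the factor $\rho_k$ by $\tau_k:=Ce^{-c_0k/(4h)}$.

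Call the $i$-th block {\em marked} if it is active and $w_i$ is atypical. Choose $\Lambda$, independently of $k$, with $\Lambda^\eta=2C_2(C_1+2)$. Put
$$
\alpha=p_k+\Lambda\min\{p_k,\tau_k\}\,\mathbf 1_{\rm atypical}.
$$
Since $p_k\le1$ and $\tau_k\to0$, Lemma~\ref{lem:torus} allows us to fix $k$ with $\|\alpha\|_*\le C_1+2$.

Let $S_j$ be the set of $\lam\in\Omega$ for which at least $\eta j$ of the first $j$ blocks are marked. Split $S_j$ according to the set $J$ of marked indices, and apply \eqref{eq:chain} with the times $0,k,\dots,kj$. On each piece,
$$
\rho_{kj}(z_0)\le\prod_{i\notin J}p_k(w_i)\prod_{i\in J}\min\{p_k(w_i),\tau_k\}\mathbf 1_{\rm atypical}(w_i).
$$
Multiply by $\Lambda^{|J|-\eta j}\ge1$ and sum over $J$. Lemma~\ref{lem:slice} gives
$$
\sig(S_j)\le C\Lambda^{-\eta j}\sum\alpha(w_1)\cdots\alpha(w_j)\le C(j+1)^C2^{-j}.
$$
By Borel--Cantelli, for $\sig^c$-almost every $\lam$ the atypical $w_i$ have upper density at most $2\eta$. Therefore
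$$
\limsup_{n\to\infty}\Bigl|\frac1n\sum_{i<n}\ex(\langle z_i,x\rangle)-\widehat\kappa(x)\Bigr|\le5\eta.
$$
As $x$ and $\eta$ are arbitrary, this proves (i).

\smallskip
{\em Lower bound for the dimension.} By definition, $-D\log\theta=\inf_k\frac1k\int\log\rho_k\,d\kappa$, where for the moment $D\in[0,\infty]$. Let $\lam$ satisfy (i), and let $|\lam'-\lam|\le\theta^{-n}$. Apply \eqref{eq:sub} along each residue class modulo $k$ and average. For any $\eps>0$,
$$
\log\rho_n(z_0(\lam'))\le\frac1k\sum_{i\le n-k}\log(\rho_k+\eps)(z_i(\lam')).
$$
Here $|z_i(\lam')-z_i(\lam)|\le C\theta^{i-n}$, and $\log(\rho_k+\eps)$ is continuous. Divide by $n$, let $n\to\infty$, then $\eps\to0$, and take the infimum over $k$. We get
\begin{equation}\label{eq:up}
\limsup_{n\to\infty}\frac1n\log\sup_{|\lam'-\lam|\le\theta^{-n}}\rho_n(z_0(\lam'))\le-D\log\theta.
\end{equation}
By Lemma~\ref{lem:mass}, the lower local dimension of $\sig$ at $\lam$ is at least $D$.

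\smallskip
{\em The exponent.} We show that \eqref{eq:sub} loses little at typical points. Put $\tilde\rho_k=\rho_k+\theta^{-dk}$. For $0\le r<k$ let $Y_{n,r}$ be the product of $\tilde\rho_k(z_i)$ over $0\le i\le n-k$ with $i\equiv r\pmod k$. Lemma~\ref{lem:leaf} remains true for $\tilde\rho_k$, with a constant $C$ independent of $k$. So \eqref{eq:chain}, with the times $0,r,r+k,\dots,n$, gives
$$
\sig\{\lam\in\Omega:\rho_n(z_0)\le e^{-\eps n}Y_{n,r}\}\le C_k\,e^{-\eps n}C^{n/k}.
$$
This is summable in $n$ once $k>\eps^{-1}\log C$. Use Borel--Cantelli, average over $r$, and apply (i). For $\sig^c$-almost every $\lam$,
$$
\liminf_{n\to\infty}\frac1n\log\rho_n(z_0)\ge-\eps+\frac1k\int\log\tilde\rho_k\,d\kappa\ge-\eps-\min\{D,d\}\log\theta.
$$
For $L=L_0$ we can choose $f$ and $\Omega$ with $\sig^c(\Omega)>0$, by Proposition~\ref{prop:eig}. Comparison with \eqref{eq:up} then shows that $D\le d$. Hence, for every $L$ and $\sig^c$-almost every $\lam$,
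\begin{equation}\label{eq:lim}
\frac1n\log\rho_n(z_0(\lam))\to-D\log\theta .
\end{equation}
For $p=0$ this is (iii).

\smallskip
{\em Upper bound for the dimension.} By Lemma~\ref{lem:leaf}, at most $C\theta^{(D+\eps)n}$ of the $n$-cells contain a point of $\Omega$ with $\rho_n(z_0)\ge\theta^{-(D+\eps)n}$. Those among them with measure less than $\theta^{-(D+2\eps)n}$ have total measure $O(\theta^{-\eps n})$. By \eqref{eq:lim} and Borel--Cantelli, $\sig^c$-almost every $\lam\in\Omega$ satisfies
$$
\sig(B(\lam,2C_0\theta^{-n}))\ge\theta^{-(D+2\eps)n}
$$
for all large $n$. This completes the proof of (ii).

\smallskip
{\em Positivity.} If $z_n$ is close enough to $\Z^s$, then $n+h$ is $h$-quiet. Take $L=L_0$ and a point $\lam$ which satisfies both (i) and Proposition~\ref{prop:quiet}. It shows that $\kappa(\{0\})\le6/h$ for all large $h$, so $\kappa(\{0\})=0$. With $r$ from Lemma~\ref{lem:loss} we get $\int\log\rho_r\,d\kappa<0$. Thus $D>0$.

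\smallskip
{\em General functions.} The ball $\Omega$ was arbitrary, so the theorem holds for functions of finite level. Let $f_1,f_2,\dots$ be a dense sequence of them, and let $f\in L^2(\mu_L)$. A set which is null for all $\sig_{f_i}$ is null for $\sig_f$. Hence, up to a $\sig_f$-null set, $\R^d$ is a union of Borel sets $S_i$ such that $\sig_f|_{S_i}\ll\sig_{f_i}$. This gives (i) for $f$.

By the Besicovitch differentiation theorem, the ratio $\sig_f(B(\lam,r))/\sig_{f_i}(B(\lam,r))$ has a finite positive limit at $\sig_f$-almost every $\lam\in S_i$. This gives (ii) for $f$. \qed

\begin{thebibliography}{99}

\bibitem{BFGR} M. Baake, N. P. Frank, U. Grimm and E. A. Robinson, Jr., {\em Geometric properties of a binary non-Pisot inflation and absence of absolutely continuous diffraction}, Studia Math. 247 (2019), 109--154.

\bibitem{BGM} M. Baake, F. G\"ahler and N. Ma\~nibo, {\em Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction}, Comm. Math. Phys. 370 (2019), 591--635.

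\bibitem{BS14} A. I. Bufetov and B. Solomyak, {\em On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. 260 (2014), 84--129.

\bibitem{BS20} A. I. Bufetov and B. Solomyak, {\em A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. 141 (2020), 165--205.

\bibitem{CFMZ} G. Cheng, X. Fang, X. Ma and H. Zhang, {\em Absolute continuity and sharp integrability thresholds for algebraic Bernoulli convolutions outside the Salem case}, arXiv:2612.39357.

\bibitem{CS03} A. Clark and L. Sadun, {\em When size matters: subshifts and their related tiling spaces}, Ergodic Theory Dynam. Systems 23 (2003), 1043--1057.

\bibitem{CS06} A. Clark and L. Sadun, {\em When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems 26 (2006), 69--86.

\bibitem{CoSh} E. Corso and P. Shmerkin, {\em Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.

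\bibitem{CZ} P. Corvaja and U. Zannier, {\em Some new applications of the Subspace Theorem}, Compositio Math. 131 (2002), 319--340.

\bibitem{Ev} J.-H. Evertse, {\em On sums of $S$-units and linear recurrences}, Compositio Math. 53 (1984), 225--244.

\bibitem{GY} X. Gao and C. H. Yip, {\em On the fractional parts of certain sequences of $\xi\alpha^n$}, arXiv:2408.02972.

\bibitem{Ke} R. Kenyon, {\em The construction of self-similar tilings}, Geom. Funct. Anal. 6 (1996), 471--488.

\bibitem{MS} J. Marshall-Maldonado and B. Solomyak, {\em Quantitative weak mixing for typical Salem substitution suspension flows}, arXiv:2601.15035.

\bibitem{Sh} P. Shmerkin, {\em On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) 189 (2019), 319--391.

\bibitem{So} B. Solomyak, {\em Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997), 695--738.

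\bibitem{ST} B. Solomyak and R. Trevi\~no, {\em Spectral cocycle for substitution tilings}, arXiv:2201.00749.

\bibitem{Str} R. S. Strichartz, {\em Fourier asymptotics of fractal measures}, J. Funct. Anal. 89 (1990), 154--187.

\bibitem{Tr} R. Trevi\~no, {\em Quantitative weak mixing for random substitution tilings}, arXiv:2006.16980.

\end{thebibliography}

\end{document}
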